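\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathbb K}
\newcommand{\II}{\mathfrak I}
\newcommand{\p}{\partial}
\newcommand{\eu}{\mathsf e}
\newcommand{\du}{d^\vee}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\one}{\mathbf 1}
\newcommand{\quot}{\mathrm{Quot}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\RHom}{\mathrm{RHom}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

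\title[Virasoro constraints determine the invariants of Quot schemes]{Virasoro constraints determine the invariants of\\ Quot schemes on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a vector bundle on a smooth projective complex curve. Rasul proved the Virasoro constraints for the Quot scheme $\quot_{r,d}(E)$. We extend them to the universal Quot scheme over the stack of all bundles $E$, and we prove the converse. In every genus and for all $0<r<\mathrm{rank}(E)$ and $d$, the virtual pushforward is, up to a scalar, the only solution of the correct degree which satisfies a natural support condition. For trivial $E$, the equivariant constraints characterize the virtual class in equivariant homology, up to scalars and torsion. We also find odd constraints which eliminate the $b$-classes, and we compute Joyce's invariant of the Quot scheme in all ranks.
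\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth projective complex curve $C$ of genus $g$, a vector bundle $E$ of rank $N$ on $C$, and integers $0<r<N$ and $d$. The scheme $\quot_{r,d}(E)$ of quotients of rank $r$ and degree $d$ carries a virtual class \cite{MO07} of dimension
\[
e=N\du+k\chi(E)-k^2(1-g),\qquad\text{where } k=N-r,\quad \du=d-\deg E .
\]
The dual $F$ of the universal kernel has rank $k$ and degree $\du$. The K\"unneth components of its Chern classes along $H^0(C)$, $H^1(C)$ and $H^2(C)$ are the $a$, $b$ and $f$-classes. Integrals of $a$-classes are given by the Vafa--Intriligator formula \cite{Ber94,MO07}. Marian and Oprea \cite{MO07} also showed that localization evaluates any given monomial, and they found closed formulas for certain $b$-insertions and for one $f$-insertion. For recent work on the tautological classes of Quot schemes, see \cite{JL26,LO26}.

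Bojko, Lim and Moreira \cite{BLM24} proved Virasoro constraints for moduli of sheaves on curves by means of Joyce's vertex algebra. Building on this, Rasul \cite[Theorem 5.9]{Ras26} proved that
\begin{equation}\label{eq:rasul}
\int_{[\quot_{r,d}(E)]^\vir}L_m(D)=0\qquad\text{for all $m\geqslant 0$ and all descendents $D$.}
\end{equation}
He used \eqref{eq:rasul} to eliminate the $f$-classes, and noted that these relations cannot determine all the integrals \cite[Section 6]{Ras26}. For Grassmannians, which are the Quot schemes with $g=d=0$ and $E$ trivial, Lim and Moreira \cite{LM24} showed that the quiver Virasoro constraints do determine the integrals up to a scalar. Moreira \cite{Mor25} has a reconstruction theorem for parabolic bundles, but it rests on wall-crossing, Hecke transformations and Weyl symmetry.

In this article we show that the Virasoro constraints determine the theory once $E$ is allowed to vary. Let $\Bun$ be the stack of bundles with the rank and degree of $E$, and let $V$ be the dual of its universal bundle. Put $\D_V=H^\bullet(\Bun)$. Let $\D_F$ be the free algebra on the $a$, $b$ and $f$-classes of positive degree, and put $\D=\D_V\otimes\D_F$. Virtual integration along the fibres of the universal Quot scheme is a $\D_V$-linear map
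\[
\Phi:\D\longrightarrow\D_V
\]
of degree $-2e$. The constant term of $\Phi(D)$ is the integral of $D$ over $[\quot_{r,d}(E)]^\vir$. The operators $L_m=R_m+T_m$ extend to $\D$, and the derivations $R_m$ act on $\D_V$. We need one elementary property of $\Phi$, which we call the \emph{support condition} (Definition \ref{def:support}). It expresses that, over a base of finite type, the Chern classes $c_l$ with $l>r$ of the universal quotient at a point of $C$ are nilpotent.

\begin{theorem*}[Theorems \ref{thm:family} and \ref{thm:unique}]
Let $\Psi:\D\to\D_V$ be a $\D_V$-linear map of degree $-2e$ which satisfies the support condition. Then
\begin{equation}\label{eq:vir}
\Psi(L_mD)=R_m\Psi(D)\qquad\text{for all } m\geqslant0,\ D\in\D
\end{equation}
if and only if $\Psi=c\,\Phi$ for some $c\in\C$.
\end{theorem*}

There is no restriction on $g$, $d$ or $\deg E$, and $e$ may be negative. The constant term of the ``if'' direction is \eqref{eq:rasul}. The converse is the main result of the article. It has the following counterpart on a single Quot scheme.

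\begin{theorem*}[Theorem \ref{thm:equivariant}]
A $\GL_N$-equivariant Borel--Moore class of degree $2e$ on $\quot_{r,d}(\mathcal O_C^{\oplus N})$ satisfies the equivariant Virasoro constraints if and only if it is a multiple of the virtual class modulo $H^\bullet_{\GL_N}$-torsion.
\end{theorem*}

This is of interest for small $d$, where the Quot scheme can have several components of excess dimension.

We also prove odd constraints $G^\alpha_m$, analogous to those of Okounkov and Pandharipande \cite{OP06} for target curves. For fixed $E$, the $L_m$ and $G_m^\alpha$ eliminate both the $b$ and the $f$-classes, and they impose no relation on the $a$-classes of degree $2e$. The same construction shows that the support condition cannot be dropped from the main theorem (Proposition \ref{prop:sharp}). Finally, Theorem \ref{thm:formula} gives one closed formula for all descendent integrals. It computes Joyce's invariant of $\quot_{r,d}(E)$ for every $r$. The case $r=N-1$ is \cite[Theorem 4.1]{Ras26}, and the other cases are left open there.

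We start from the localization of \cite{MO07}, written as an integral over even and odd variables. The constraints then follow by integration by parts, as they do for matrix models \cite{MM90}. Compatibilities of Virasoro operators with projective and flag bundles appear earlier in \cite{BLM24,Mor25}. For the converse, we restrict a solution to families of split bundles. The constraints fix its leading terms up to constants, and the absence of poles in $\D_V$ forces these constants to agree. The summation in Theorem \ref{thm:formula} is by Lagrange inversion, as in \cite{SZ24,OSX25}. Formulas of the same shape occur in physics \cite{LNS00} and in the index theory of the stack of bundles \cite{TW09}.

Section \ref{sec:objects} sets up the descendents and the operators. Section \ref{sec:family} proves the constraints in families, and Section \ref{sec:solve} solves them. Section \ref{sec:intersections} returns to a fixed bundle $E$.

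\section{Required objects}\label{sec:objects}

Cohomology has complex coefficients. Choose a symplectic basis $\epsilon_1,\dots,\epsilon_{2g}$ of $H^1(C)$ with $\epsilon_\alpha\in H^{0,1}$, $\epsilon_{\alpha+g}\in H^{1,0}$ and $\epsilon_\alpha\epsilon_{\alpha+g}=\eta$ for $\alpha\leqslant g$, where $\eta$ is the class of a point. If a family of line bundles on $C$ has first Chern class $x+\sum_\alpha\psi^\alpha\epsilon_\alpha+n\eta$, we record it by the triple $\bx=(x,\psi,n)$. Put
\[
\theta(\psi)=\sum_{\alpha\leqslant g}\psi^\alpha\psi^{\alpha+g},\qquad
\eu(\bx)=x^{\,n+1-g}\exp\bigl(-\theta(\psi)/x\bigr).
\]
We write $\psi^{\alpha*}=\p\theta/\p\psi^\alpha$, which is $\psi^{\alpha+g}$ for $\alpha\leqslant g$ and $-\psi^{\alpha-g}$ otherwise.

For a family $F$ of bundles with Chern roots $X_i$, and $h\in\C[z]$, define descendents by
\[
\sum_i h(X_i)=p(h)+\sum_\alpha\beta^\alpha(h')\,\epsilon_\alpha+\phi(h')\,\eta .
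\]
If $F$ is a sum of line bundles $\bx_i=(x_i,\psi_i,d_i)$ and $\theta_i=\theta(\psi_i)$, then
\begin{equation}\label{eq:split}
p(h)=\sum_ih(x_i),\qquad \beta^\alpha(h)=\sum_ih(x_i)\psi_i^\alpha,\qquad
\phi(h)=\sum_i\bigl(d_ih(x_i)-\theta_ih'(x_i)\bigr).
\end{equation}
By \cite{AB83,HS10}, the cohomology of the stack of bundles of rank $k$ and degree $\du$ is the free supercommutative algebra $\D_F$ on $a_l,b_l^\alpha$ $(1\leqslant l\leqslant k)$ and $f_l$ $(2\leqslant l\leqslant k)$. By Newton's identities, $p(z^l)$, $\beta^\alpha(z^{l-1})$ and $\phi(z^{l-1})$, in the same ranges, are also free generators.

We now treat the $d_i$ as variables of degree $0$. The notation $\C[x,\psi,d]$ stands for the supercommutative polynomial ring in the $x_i,\psi_i^\alpha,d_i$, modulo the relation $\sum d_i=\du$.

\begin{lemma}\label{lem:coordinates}
The formulas \eqref{eq:split} embed $\D_F$ in $\C[x,\psi,d]$. Where the $x_i$ are distinct, the classes $\beta^\alpha(z^l)$ and $\phi(z^l)$ with $0\leqslant l<k$ can replace the $\psi_i^\alpha$ and $d_i$ as coordinates.
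\end{lemma}

\begin{proof}
Use \eqref{eq:split} to define the map on the free generators. Then \eqref{eq:split} holds for every $h$, because it holds for all integer values of the $d_i$. The second assertion follows from the invertibility of the Vandermonde matrix. Together with the algebraic independence of $p(z),\dots,p(z^k)$, it gives injectivity.
\end{proof}

The same applies to $\D_V$. We denote its descendents by $p_V,\beta_V^\alpha,\phi_V$ and its coordinates by $\by_j=(y_j,\xi_j,\delta_j)$, where $1\leqslant j\leqslant N$ and $\sum\delta_j=-\deg E$. From now on $\vec\delta$ denotes an integer vector with this sum. By Lemma \ref{lem:coordinates}, \emph{an element of $\D_V$ which vanishes for a Zariski dense set of $\vec\delta$ is zero}.

\begin{definition}[Virasoro operators]\label{def:operators}
For $v\in\C[z]$ put $w(x,y)=(v(x)-v(y))/(x-y)$. Let $R_v=R_v^F+R_v^V$, where
\[
R_v^F=\sum_i\Bigl(v(x_i)\frac{\p}{\p x_i}+v'(x_i)\sum_{\alpha\leqslant g}\psi_i^\alpha\frac{\p}{\p\psi_i^\alpha}\Bigr)
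\]
and $R^V_v$ is the same expression in $y_j,\xi_j$. Let $S_v^\alpha=\sum_iv(x_i)\,\p/\p\psi_i^\alpha+\sum_jv(y_j)\,\p/\p\xi_j^\alpha$. Define
\begin{gather*}
L_v=R_v+T_v,\qquad T_v=(1-g)\sum_{i,i'}w(x_i,x_{i'})-\sum_{i,j}R_v\log\eu(\bx_i-\by_j),\\
G_v^\alpha=S_v^\alpha+\sum_{i,j}w(x_i,y_j)(\psi_i^{\alpha*}-\xi_j^{\alpha*}).
\end{gather*}
For $v=z^{m+1}$ we use the subscript $m$.
\end{definition}

These operators preserve $\D$. Indeed, for $\alpha\leqslant g$ the derivation $R_v$ sends
\[
p(h)\mapsto p(vh'),\quad \phi(h)\mapsto\phi(vh'),\quad
\beta^\alpha(h)\mapsto\beta^\alpha((vh)'),\quad \beta^{\alpha+g}(h)\mapsto\beta^{\alpha+g}(vh').
\]
The derivation $S_v^\alpha$ sends $\beta^\alpha(h)$ to $p(vh)$ and $\phi(h)$ to $-\beta^{\alpha*}(vh')$, and it kills the other descendents. The same formulas hold for $V$. Moreover,
\begin{equation}\label{eq:logder}
R_v\log\eu(\bx_i-\by_j)=(d_i-\delta_j+1-g)\,w-\sum_{\alpha\leqslant g}\bigl(\p_xw\,\psi_i^\alpha+\p_yw\,\xi_j^\alpha\bigr)\bigl(\psi_i^{\alpha+g}-\xi_j^{\alpha+g}\bigr),
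\end{equation}
with $w$ evaluated at $(x_i,y_j)$. After summing over $i,j$, a term $h(x)\tilde h(y)$ of $w$ contributes
\[
(1-g)p(h)p_V(\tilde h)+\phi(h)p_V(\tilde h)-p(h)\phi_V(\tilde h)
+\sum_{\alpha\leqslant g}\bigl(\beta^\alpha(h')\beta_V^{\alpha+g}(\tilde h)-\beta_V^\alpha(\tilde h')\beta^{\alpha+g}(h)\bigr).
\]
Restriction to the point $E\in\Bun$ kills the positive degree part of $\D_V$. For $m\geqslant0$ it gives the following operators on $\D_F$:
\begin{equation}\label{eq:fixedE}
\begin{aligned}
L_m&=R_m+(1-g)\sum_{i+j=m}p(z^i)p(z^j)-N\phi(z^m)-\chi(E)p(z^m),\\
G_m^\alpha&=S_m^\alpha+N\beta^{\alpha*}(z^m).
\end{aligned}
\end{equation}
The descendents $l!\,\mathrm{ch}^{\mathrm H}_l(\gamma)$ of \cite{BLM24,Ras26} are realized by $p(z^l)$, $\phi(z^l)$, $\pm\beta^\alpha(lz^{l-1})$ and $\pm\beta^{\alpha+g}(z^l)$. So $L_m$ in \eqref{eq:fixedE} is the operator of \cite[Definition 5.2]{Ras26}. Definition \ref{def:operators} is modelled on the pair operators of \cite{BLM24}.

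The universal Quot scheme is representable and proper over $\Bun$. It has the relative perfect obstruction theory of \cite{MO07}, with virtual tangent bundle $\RHom(V,F)-\RHom(F,F)$. The stack $\Bun$ is an increasing union of open quotients of smooth varieties by linear groups, and $\D_V$ is the inverse limit of their cohomology rings. Over each of them, we cap $D\in\D$ with the equivariant virtual class, push forward, and apply Poincar\'e duality. This commutes with base change \cite[Proposition 7.2]{BF97}, and it defines $\Phi(D)$.

\begin{definition}[Support condition]\label{def:support}
Let $\II\subset\D$ be the ideal generated by the classes $c_l(V_o-F_o)$ with $l>r$, where $o\in C$. A map $\Psi:\D\to\D_V$ satisfies the support condition if, for each open $U\subset\Bun$ of finite type, $\Psi(\II^M)$ restricts to zero on $U$ for $M\gg0$.
\end{definition}

\begin{lemma}\label{lem:support}
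The image of $\II$ in the cohomology of the relative Quot scheme over a stack of finite type is nilpotent. In particular $\Phi$ satisfies the support condition.
\end{lemma}

\begin{proof}
The generators of $\II$ do not depend on $o$. They vanish on the open locus where $V_o\to F_o$ is surjective, since the kernel there is a bundle of rank $r$. Finitely many of these loci, say $M$, cover the relative Quot scheme. Hence $\II^M$ maps to zero.
\end{proof}

\section{Virasoro constraints in families}\label{sec:family}

Fix $\vec\delta$. Over $\prod_j\mathrm{Pic}^{\delta_j}(C)$ take $V=\bigoplus V_j$, where $V_j$ is the Poincar\'e bundle normalized at $o$. The torus $(\C^*)^N$ acts trivially on the base and with weight $y_j$ on $V_j$. The equivariant cohomology of the base is $\C[y,\xi]$. Put
\[
\K=\C(y_1,\dots,y_N),\qquad \Lambda=\K[\xi],\qquad P(z)=\prod_j(z-y_j).
\]
A $\D_V$-linear map $\Psi:\D\to\D_V$ gives, by extension of scalars, a $\Lambda$-linear map $\Psi^{\vec\delta}:\Lambda\otimes\D_F\to\Lambda$.

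The letter $I$ will denote a $k$-element subset of $\{1,\dots,N\}$. Given $I$, we index the triples $\bx_i$ by $i\in I$ and put
\[
u_i=x_i-y_i,\qquad n_i=d_i-\delta_i,\qquad n_I=\sum_{i\in I}n_i=\du-\sum_{i\in I}\delta_i .
\]
Let $\int d\psi$ extract the coefficient of $\prod_i\theta_i^g/g!$, and define
\[
\Omega=(-1)^{(k-1)\du}\prod_{i\neq i'}(x_i-x_{i'})^{1-g}\prod_{i,j}\eu(\bx_i-\by_j)^{-1}.
\]

\begin{lemma}\label{lem:localization}
We have $\Phi^{\vec\delta}=\sum_I\Phi_I$, where
\begin{equation}\label{eq:loc}
\Phi_I(D)=\sum_{\vec n\in\Z_{\geqslant0}^I,\ |\vec n|=n_I}\ \Res_{u=0}\int d\psi\;D\,\Omega .
\end{equation}
Here $\Res$ takes the coefficient of $\prod_iu_i^{-1}$.
\end{lemma}

\begin{proof}
We apply virtual localization \cite{GP99} as in \cite[Section 3]{MO07}. A fixed subsheaf of $\bigoplus V_j^\vee$ is a sum of subsheaves of the summands. So the fixed loci are the products of the base with $\prod_{i\in I}C^{(n_i)}$. On such a locus $F=\bigoplus_{i\in I}F_i$, where $F_i$ is $V_i$ twisted by the universal divisor. The fixed part of the obstruction theory is the relative tangent bundle, and the moving part is
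\[
\sum_{i\in I,\ j\neq i}\RHom(V_j,F_i)-\sum_{i\neq i'}\RHom(F_{i'},F_i).
\]
The derived pushforward of a line bundle $\bx=(x,\psi,n)$ has Chern character $\exp(x)(n+1-g-\theta(\psi))$. If its weight is nonzero, its Euler class is therefore $\eu(\bx)$. Since $\eu(\bx)\eu(-\bx)=(-1)^nx^{1-g}(-x)^{1-g}$, the inverse Euler class of the moving part is $\Omega\prod_{i\in I}\eu(\bx_i-\by_i)$.

The universal divisor on $C\times C^{(n_i)}$ has triple $\bx_i-\by_i$. By Poincar\'e's formula \cite{Mac62}, the class $u_i^l$ pushes forward to $\theta^{\,l+g-n_i}/(l+g-n_i)!$ on the Jacobian, and to zero if $l+g<n_i$. So integration over $C^{(n_i)}$ is the operation $\Res_{u_i=0}\int d\psi_i\;\eu(\bx_i-\by_i)^{-1}(\,\cdot\,)$.
\end{proof}

For $\vec n\in\Z^I$ put
\[
\omega_{\vec n}=(-1)^{(k-1)n_I}\prod_{i\in I}P'(y_i)^{-n_i}\prod_{i\in I,\ j\notin I}(y_i-y_j)^{\delta_j-\delta_i+g-1}.
\]
When $|\vec n|=n_I$, this is the value of $\Omega\prod_{i\in I}\eu(\bx_i-\by_i)$ at $u=\psi=\xi=0$, and it has cohomological degree $2(n_I-e)$. If also $\vec n\geqslant0$, then $u^{\vec n}$ is the point class of $\prod C^{(n_i)}$, and it vanishes on the other fixed loci attached to $I$. Hence, for $n_I\geqslant0$,
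\begin{equation}\label{eq:top}
\Phi_I(u^{\vec n})|_{\xi=0}=\omega_{\vec n}\quad\text{if }|\vec n|=n_I,\qquad\qquad \Phi_I\bigl((u)^{n_I+1}\bigr)=0 .
\end{equation}

\begin{theorem}\label{thm:family}
For all $m\geqslant-1$, $1\leqslant\alpha\leqslant2g$ and $D\in\D$,
\[
\Phi(L_mD)=R_m\Phi(D),\qquad \Phi(G_m^\alpha D)=S_m^\alpha\Phi(D).
\]
In particular, for $m\geqslant0$ the images of the operators \eqref{eq:fixedE} integrate to zero over $[\quot_{r,d}(E)]^\vir$.
\end{theorem}

\begin{proof}
It suffices to treat one term of \eqref{eq:loc}, for each $\vec\delta$. By definition, $R_v\log\Omega=T_v-(1-g)\sum_iv'(x_i)$. Also $S_v^\alpha\log\Omega$ is the multiplication term of $G_v^\alpha$. Therefore
\begin{equation}\label{eq:parts}
\begin{aligned}
L_v(D)\,\Omega&=R_v^V(D\Omega)+\sum_i\frac{\p}{\p x_i}\bigl(v(x_i)D\Omega\bigr)-\sum_{i,\ \alpha\leqslant g}\frac{\p}{\p\psi_i^\alpha}\bigl(v'(x_i)\psi_i^\alpha D\Omega\bigr),\\
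G_v^\alpha(D)\,\Omega&=S_v^\alpha(D\Omega).
\end{aligned}
\end{equation}
The operation $\Res\int d\psi$ kills derivatives in $x_i$ and $\psi_i^\alpha$, and it commutes with derivatives in $y_j$ and $\xi_j^\alpha$. This proves both identities. For $m\geqslant0$, the images of $R_m$ and $S_m^\alpha$ in $\D_V$ have no constant term, which gives the last assertion.
\end{proof}

\section{Solving the Virasoro constraints}\label{sec:solve}

\begin{theorem}\label{thm:unique}
Let $\Psi:\D\to\D_V$ be $\D_V$-linear of degree $-2e$. If $\Psi$ satisfies \eqref{eq:vir} and the support condition, then $\Psi\in\C\,\Phi$.
\end{theorem}

We first show that $\Psi^{\vec\delta}$ splits in the same way as $\Phi^{\vec\delta}$. It satisfies \eqref{eq:vir}, because $L_m(\lambda D)=R_m(\lambda)D+\lambda L_m(D)$ for $\lambda\in\Lambda$. It also kills $\II^M$ for large $M$. In $\mathrm{Spec}\,\K[a_1,\dots,a_k]$, the ideal $\II$ defines the scheme of monic degree $k$ divisors $\prod(z-x_i)$ of $P$. As $P$ is separable, this scheme consists of reduced points indexed by the subsets $I$. The $x_i$ are distinct at these points, so Lemma \ref{lem:coordinates} gives
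\begin{equation}\label{eq:CRT}
(\Lambda\otimes\D_F)/\II^M\cong\prod_I\Lambda[u,\psi,d]/(u)^M .
\end{equation}
The $L_m$ act on each factor, since $R_vu_i=w(x_i,y_i)u_i$. Thus $\Psi^{\vec\delta}=\sum_I\Psi_I$, where each $\Psi_I$ has degree $-2e$ and satisfies \eqref{eq:vir}. For $\Psi=\Phi$ this is the decomposition of Lemma \ref{lem:localization}. We write $\one_i$ for the $i$-th unit vector.

\begin{lemma}\label{lem:regular}
Let $D\in\C[y]\otimes\D_F$ and $i\neq j$.
\begin{enumerate}
\item Suppose $i,j$ are both in $I$ or both outside $I$. Then $\Psi_I(D)$ has no pole along $y_i=y_j$. Its restriction to $\{y_i=y_j,\ \xi=0\}$ is the same for $\vec\delta$ and for $\vec\delta+\one_i-\one_j$.
\item Suppose $i\in I$, $j\notin I$ and $I'=(I\setminus\{i\})\cup\{j\}$. Then $(\Psi_I+\Psi_{I'})(D)$ has no pole along $y_i=y_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y_I=\sum_{l\in I}y_l$, so that $(a_1-y_I)^M=0$ in the factor $I$ of \eqref{eq:CRT}. Let $\mathcal S$ be a set of factors. By the Chinese remainder theorem, its idempotent is a polynomial $\pi(a_1)$ whose coefficients have poles only along $y_J=y_{J'}$ with $J\in\mathcal S$ and $J'\notin\mathcal S$. The polynomial $\pi$ depends only on $\mathcal S$ and $M$. We have $\sum_{J\in\mathcal S}\Psi_J(D)=\Psi^{\vec\delta}(\pi(a_1)D)$, and $\Psi^{\vec\delta}$ has polynomial values on $\D_F$. The choices $\mathcal S=\{I\}$ and $\mathcal S=\{I,I'\}$ give the statements on poles. Finally, by \eqref{eq:split}, the restriction of an element of $\D_V$ to $\{y_i=y_j,\ \xi=0\}$ depends on $\delta_i$ and $\delta_j$ only through their sum.
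\end{proof}

Fix $\vec\delta$ and $I$. By a \emph{local solution} we mean a $\Lambda$-linear map $\Theta:\Lambda[u,\psi,d]\to\Lambda$ of degree $-2e$ which kills a power of $(u)$, satisfies \eqref{eq:vir}, and whose values on $\C[y]\otimes\D_F$ have no pole along $y_i=y_j$ for distinct $i,j\in I$. Local solutions form a complex vector space which contains $\Psi_I$ and $\Phi_I$. Put $n_0=k^2(6g+2)$.

\begin{proposition}\label{prop:local}
If $n_I\leqslant-n_0$, every local solution is zero. If $n_I\geqslant n_0$, every local solution lies in $\C\,\Phi_I$.
\end{proposition}

\begin{proof}
Let $|n_I|\geqslant n_0$ and let $\Theta\neq0$ be a local solution. We show that $n_I>0$ and that, for some $c\in\C^*$,
\begin{equation}\label{eq:goal}
\Theta(u^{\vec n})|_{\xi=0}=c\,\omega_{\vec n}\qquad\text{whenever }|\vec n|=n_I .
\end{equation}
This suffices. Indeed, by \eqref{eq:top} the local solution $\Theta-c\,\Phi_I$ does not have this property, so it is zero. The bound on $n_I$ is used only in Step 4.

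\medskip\noindent\emph{Step 1. The leading part of the constraints.}
Among the monomials in $\xi$ which occur in values of $\Theta$, choose one, $\xi_\sigma$, of minimal length $|\sigma|$. Let $\ell:\K[u,\psi,d]\to\K$ be its coefficient in $\Theta$. Let $s_j$ be the number of factors $\xi_j^\alpha$ of $\xi_\sigma$ with $\alpha\leqslant g$. By minimality, \eqref{eq:vir} gives
\begin{equation}\label{eq:ell}
\ell(L_vD)=R_v\ell(D)+\sum_js_jv'(y_j)\,\ell(D),
\end{equation}
where $\xi$ is set to zero in $L_v$. Taking $\K$-linear combinations, we get \eqref{eq:ell} for all $v\in z\K[z]$. So for $m\geqslant-1$ we may use a polynomial $v_{j,m}$ which agrees, to as high an order as we like, with $(z-y_j)^{m+1}$ at $y_j$ and with $0$ at the other $y_l$.

Give $u_i$ \emph{order} $2$, give $\psi_i^\alpha$ order $1$, and give $d_i$ and $\K$ order $0$. Let $\rho$ be the largest order on which $\ell$ is nonzero. For $i\in I$ and $m\geqslant0$, the derivation $R_{v_{i,m}}$ vanishes on $\K$, and \eqref{eq:logder} gives
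\begin{equation}\label{eq:leading}
L_{v_{i,m}}=u_i^{m+1}\frac{\p}{\p u_i}+(m+1)u_i^m\sum_{\alpha\leqslant g}\psi_i^\alpha\frac{\p}{\p\psi_i^\alpha}+\bigl(m(1-g)-n_i\bigr)u_i^m+mu_i^{m-1}\theta_i+\cdots.
\end{equation}
The displayed terms raise the order by $2m$. The omitted terms raise it by more, since the contributions of pairs of distinct indices are divisible by $u_i^{m+1}$ or by $u_i^m\theta_i$, up to terms of very high order.

Call a monomial $\mu=u^{\vec\lambda}\psi_\tau$ in $u$ and $\psi$ a \emph{top monomial} if it has order $\rho$. Let $\tau_i$ and $\bar\tau_i$ count the factors $\psi_i^\alpha$ of $\psi_\tau$ with $\alpha\leqslant g$ and with $\alpha>g$ respectively. The case $m=0$ gives
\begin{equation}\label{eq:weight}
\ell(n_i\mu)=(\lambda_i+\tau_i-s_i)\,\ell(\mu).
\end{equation}
The same holds with $\mu$ multiplied by any polynomial in the $d_l$. Hence $\ell$ is nonzero on some top monomial, and every such monomial satisfies
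\begin{equation}\label{eq:sum}
\sum_{i\in I}(\lambda_i+\tau_i-s_i)=n_I .
\end{equation}
For $1\leqslant m\leqslant\lambda_i$, apply \eqref{eq:ell} and \eqref{eq:leading} to $\mu/u_i^m$. Using \eqref{eq:weight}, we get
\begin{equation}\label{eq:theta}
\bigl(s_i+m(\tau_i-g)\bigr)\,\ell(\mu)+m\,\ell(\theta_i\mu/u_i)=0 .
\end{equation}

\medskip\noindent\emph{Step 2. The dependence on $y$.}
Take $v=v_{j,-1}$, where $1\leqslant j\leqslant N$. Up to very high order, $R_v$ is $\p/\p y_j$ at fixed $u$ and $\psi$. The order zero part of $T_v$ is $\p\log\omega_{\vec n}/\p y_j$, which is affine in the variables $n_i$. By \eqref{eq:ell} and \eqref{eq:weight}, all derivatives of $\ell(\mu)/\omega_{\vec\lambda+\vec\tau-\vec s}$ vanish. Here the vectors are indexed by $I$. So for every top monomial,
\begin{equation}\label{eq:constants}
\ell(u^{\vec\lambda}\psi_\tau)=c_{\vec\lambda}\;\omega_{\vec\lambda+\vec\tau-\vec s}\,,\qquad c_{\vec\lambda}=c_{\vec\lambda}(\psi_\tau)\in\C .
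\end{equation}

\medskip\noindent\emph{Step 3. The absence of poles.}
Fix $\psi_\tau$ for which some $c_{\vec\lambda}$ is nonzero. Then $\vec\lambda$ ranges over a simplex $|\vec\lambda|=n'$. For distinct $i,j\in I$ put $\nu_{ij}=\bar\tau_i+\bar\tau_j+s_i+s_j\leqslant4g$. We claim that
\begin{equation}\label{eq:claim}
\text{on each line of direction $\one_i-\one_j$, the function $c_{\vec\lambda}$ is polynomial of degree $\leqslant\nu_{ij}$.}
\end{equation}
For $l\in I$ let $\Pi_l(z)=\prod_{l'\in I\setminus\{l\}}(z-y_{l'})$. For $h\in\C[z]$, consider the following elements of $\C[y]\otimes\D_F$, written up to terms of higher order:
\[
\beta^\alpha(\Pi_l)=\Pi_l(y_l)\psi_l^\alpha+\cdots,\qquad
D_h:=p(h)-\sum_{l\in I}h(y_l)=\sum_{l\in I}h'(y_l)u_l+\cdots .
\]
Multiply $D_h^{n'}/n'!$ by one factor $\beta^\alpha(\Pi_l)$ for each factor $\psi_l^\alpha$ of $\psi_\tau$. By \eqref{eq:constants}, the value of $\ell$ on this product is
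\[
\Bigl(\omega_{\vec\tau-\vec s}\prod_{l\in I}\Pi_l(y_l)^{\tau_l+\bar\tau_l}\Bigr)\,\Gamma(t),\qquad\text{where }\
\Gamma(t)=\sum_{|\vec\lambda|=n'}c_{\vec\lambda}\frac{t^{\vec\lambda}}{\vec\lambda!},\quad t_l=\frac{h'(y_l)}{P'(y_l)} .
\]
The first factor vanishes to order exactly $\nu_{ij}$ along $y_i=y_j$. So $\Gamma(t)$ has a pole of order at most $\nu_{ij}$ there.

The functions $(y_i-y_j)t_i$, $t_i+t_j$ and $t_l$ $(l\neq i,j)$ are regular at a general point of this hyperplane. Their values at that point can be prescribed freely, by choosing $h'(y_i)$, $h''(y_i)$ and the $h'(y_l)$. Hence $\Gamma$, written in the variables $t_i$, $t_i+t_j$ and $t_l$, has degree at most $\nu_{ij}$ in $t_i$. This says that $(\p_{t_i}-\p_{t_j})^{\nu_{ij}+1}\Gamma=0$. Since $\p_{t_i}$ shifts the index of $c_{\vec\lambda}$ by $\one_i$, we obtain \eqref{eq:claim}.

\medskip\noindent\emph{Step 4. Removing the odd variables.}
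By \eqref{eq:sum} we have $|n'-n_I|\leqslant kg$. Since $n'\geqslant0$, it follows that $n_I\geqslant n_0$ and $n'\geqslant k^2(5g+2)$. Choose $\vec\lambda$ with $c_{\vec\lambda}\neq0$, and choose $j$ with $\lambda_j\geqslant k(5g+2)$. For each $i\in I\setminus\{j\}$ in turn, transfer between $g+2$ and $5g+2$ units from $\lambda_j$ to $\lambda_i$. By \eqref{eq:claim}, one of these $4g+1$ choices keeps $c_{\vec\lambda}$ nonzero. We reach a top monomial $\mu$ with $\ell(\mu)\neq0$ and all $\lambda_i\geqslant g+2$.

Comparing the cases $m=1$ and $m=2$ of \eqref{eq:theta} for this $\mu$ gives $s_i=0$ for all $i\in I$. Repeated use of the case $m=1$ then gives
\begin{equation}\label{eq:fill}
\ell\Bigl(\mu\prod_{i\in I}(\theta_i/u_i)^{g-\tau_i}\Bigr)=\ell(\mu)\prod_{i\in I}(g-\tau_i)!\,.
\end{equation}
So the argument on the left is nonzero, which forces $\bar\tau_i\leqslant\tau_i$ for all $i$. On the other hand, $\Theta(\mu)$ has degree $\rho-2e$, and it contains the term $\xi_\sigma\ell(\mu)$ of degree $|\sigma|+2(n_I-e)$. With \eqref{eq:sum}, this gives
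\[
|\sigma|=\rho-2n_I=\sum_{i\in I}(\bar\tau_i-\tau_i)\leqslant0 .
\]
Hence $\xi_\sigma=1$, $\rho=2n_I$ and $\bar\tau_i=\tau_i$ for all $i$.

Put $\vec n=\vec\lambda+\vec\tau$. The argument of $\ell$ on the left of \eqref{eq:fill} is now a multiple of $\prod_iu_i^{n_i-g}\theta_i^g$, so $\ell$ is nonzero on this product. The identity \eqref{eq:fill} also holds for the top monomial $u^{\vec n}$, and it shows that $\ell(u^{\vec n})\neq0$. We may therefore apply Step 3 with $\psi_\tau=1$. All $\nu_{ij}$ are then zero, so $c_{\vec\lambda}$ is a nonzero constant on the simplex. This is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By Proposition \ref{prop:local}, we have $\Psi_I=\Phi_I=0$ if $n_I\leqslant-n_0$, and $\Psi_I=c_I(\vec\delta)\Phi_I$ if $n_I\geqslant n_0$. It remains to compare the constants $c_I(\vec\delta)$.

\medskip\noindent\emph{The case $N\geqslant3$.}
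Let $n_I\geqslant n_0$. In the notation of Step 3, \eqref{eq:top} gives
\begin{equation}\label{eq:test}
\Phi_I(D_h^{n_I})|_{\xi=0}=\omega_{\vec 0}\,\Bigl(\sum_{l\in I}t_l\Bigr)^{n_I}.
\end{equation}
Suppose that $i,j$ are both in $I$ or both outside $I$. For suitable $h$, the function \eqref{eq:test} does not vanish identically on $y_i=y_j$. Applying Lemma \ref{lem:regular}(1) to $\Psi$ and to $\Phi$, we get $c_I(\vec\delta)=c_I(\vec\delta+\one_i-\one_j)$. So $c_I(\vec\delta)$ depends only on $I$ and $n_I$, and we write it as $c_I(n_I)$.

Now let $I'=(I\setminus\{i\})\cup\{j\}$ with $i\in I$ and $j\notin I$, and suppose $n_I,n_{I'}\geqslant n_0$. We have
\[
(\Psi_I+\Psi_{I'})-c_{I'}(n_{I'})(\Phi_I+\Phi_{I'})=\bigl(c_I(n_I)-c_{I'}(n_{I'})\bigr)\Phi_I .
\]
Evaluate on $D_h^{n_I}$ with $h=z$. By Lemma \ref{lem:regular}(2), the left side has no pole along $y_i=y_j$. But \eqref{eq:test} has a pole there of order $n_I+\delta_i-\delta_j+1-g=n_{I'}+1-g>0$. Hence $c_I(n_I)=c_{I'}(n_{I'})$.

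Let $l$ be a third index. Adding multiples of $\one_i-\one_l$ and $\one_j-\one_l$ to $\vec\delta$, we can prescribe $n_I$ and $n_{I'}$ independently. Any two subsets are linked by such exchanges, so all the constants equal a single $c$. Thus $\Psi^{\vec\delta}=c\,\Phi^{\vec\delta}$ whenever $|n_I|\geqslant n_0$ for all $I$. Since $0<k<N$, this excludes only finitely many hyperplanes in the lattice of vectors $\vec\delta$. The remaining set is Zariski dense, so $\Psi=c\,\Phi$.

\medskip\noindent\emph{The case $N=2$.}
Here $k=1$, and the numbers $n_j=\du-\delta_j$ satisfy $n_1+n_2=e+g-1$. For $n_1\gg0$ we have $\Psi^{\vec\delta}=c(n_1)\Phi^{\vec\delta}$. Put
\[
l=\max(0,e-g),\qquad \nu=\max(0,g-e),\qquad D=x^l\theta^g/g!\in\D_F .
\]
Evaluate at $\xi=0$ and $(y_1,y_2)=(0,-1)$. For $n_1\gg0$, the value of $\Phi(D)$ is
\[
\Res_{x=0}\;x^{\,l+g-1-n_1}(x+1)^{g-1-n_2}=\binom{g-1-n_2}{\nu}.
\]
The class $\Psi(D)\in\D_V$ has degree $2\nu$. By \eqref{eq:split}, its value is a polynomial $\varpi(n_2)$ of degree at most $\nu$.

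If $n_j<g$, then $\Psi_{\{j\}}(u^\lambda\theta^g)|_{\xi=0}=0$ for all $\lambda\geqslant0$. Indeed, if $\lambda$ were the largest exponent with a nonzero value, then \eqref{eq:leading} with $m=0$ would give $\lambda+g=n_j$. Now for the $\nu$ integers $g-\nu\leqslant n_2\leqslant g-1$, both $n_1$ and $n_2$ are less than $g$. So $\varpi$ vanishes at these integers, and $\varpi(n_2)=c\binom{g-1-n_2}{\nu}$ for a constant $c$. Hence $c(n_1)=c$ for $n_1\gg0$, and $\Psi=c\,\Phi$ by density.
\end{proof}

Now let $X=\quot_{r,d}(\mathcal O_C^{\oplus N})$ with $d\geqslant0$. The ring $H^\bullet_{\GL_N}=\C[y]^{S_N}$ is the quotient of $\D_V$ by all the $\beta_V^\alpha(h)$ and $\phi_V(h)$. The $R_m$ preserve this ideal. So the $L_m$ act on $H^\bullet_{\GL_N}\otimes\D_F$, and $R_m$ acts on $H^\bullet_{\GL_N}$ as $\sum_jy_j^{m+1}\p/\p y_j$.

\begin{theorem}\label{thm:equivariant}
An equivariant Borel--Moore class $\gamma\in H_{2e}^{\GL_N}(X)$ satisfies
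\[
\int_\gamma L_m(D)=R_m\int_\gamma D\qquad\text{for all }m\geqslant0,\ D\in\D_F
\]
if and only if $\gamma-c\,[X]^\vir$ is $H^\bullet_{\GL_N}$-torsion for some $c\in\C$.
\end{theorem}

\begin{proof}
Integrals over torsion classes vanish, so one direction follows from Theorem \ref{thm:family}. For the other, let $\Psi=\int_\gamma$. We repeat the arguments above with $\vec\delta=0$ and with $\K$ in place of $\Lambda$, so that $n_I=d$ and $\vec s=0$. By Lemma \ref{lem:support} we have $\Psi=\sum_I\Psi_I$, and each $\Psi_I$ is a local solution. By the localization theorem, $\Psi_I$ factors through $H^\bullet(X_I)\otimes\K$, where
\[
X_I=\bigsqcup_{|\vec n|=d}\ \prod_{i\in I}C^{(n_i)}.
\]

Let $\Theta\neq0$ be any local solution which factors in this way. Steps 1--3 of the proof of Proposition \ref{prop:local} apply with $\ell=\Theta$. Comparing degrees in \eqref{eq:constants} gives $\rho=2d$. Order is the cohomological degree on $X_I$, and $H^{2d}(X_I)$ is spanned by the $u^{\vec n}$. So $\Theta(u^{\vec n})\neq0$ for some $\vec n$ with $|\vec n|=d$, and Step 3 with $\psi_\tau=1$ gives \eqref{eq:goal}. As before, it follows that $\Psi_I=c_I\Phi_I$. By $S_N$-symmetry, $c_I=c$ does not depend on $I$.

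Thus $\gamma-c[X]^\vir$ pairs to zero with all descendents. The classes $u_i$ and $\psi_i^\alpha$ generate the cohomology of $C^{(n_i)}$ \cite{Mac62}, and the $d_i$ separate the components of $X_I$. By \eqref{eq:CRT}, the descendents therefore span the cohomology of the torus fixed locus over $\K$. So $\gamma-c[X]^\vir$ vanishes in localized torus equivariant homology, which means that it is torsion.
\end{proof}

\section{Virtual intersections on Quot schemes}\label{sec:intersections}

We first find exactly what the constraints say for a fixed bundle $E$. Let $\mathcal A$ be the space of polynomials in $a_1,\dots,a_k$ of cohomological degree $2e$.

\begin{proposition}\label{prop:sharp}
Every linear form on $\mathcal A$ extends uniquely to a linear form on $\D_F$ which kills the images of the operators \eqref{eq:fixedE}. This extension is the constant term of a $\D_V$-linear map $\D\to\D_V$ of degree $-2e$ which satisfies \eqref{eq:vir}.
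\end{proposition}

So the constraints reduce every integral to integrals of $a$-classes, and they go no further. If $k\geqslant2$ and $e\geqslant2$, then $\dim\mathcal A\geqslant2$. In that case uniqueness fails for a fixed $E$, and it fails in families without the support condition.

\begin{proof}
Count the factors of type $\beta$ or $\phi$ in a monomial in descendents. The derivations $R_m$ and $S_m^\alpha$ do not increase this number. So, modulo the images of \eqref{eq:fixedE}, such factors can be removed one at a time. On a polynomial in $a$-classes of degree $2l$, the operator $L_0$ acts by $l-e$. This proves uniqueness.

For existence, let $\vec\nu\in\Z^k$ have sum $N\du$, and set $d_i=\nu_i/N$. Expand at $x_i=\infty$:
\[
\prod_j\eu(\bx_i-\by_j)^{-1}=x_i^{-\nu_i-\chi(E)}\exp\bigl(O(x_i^{-1})\bigr).
\]
By \eqref{eq:split}, the series in the exponent has coefficients in $\D_V[\psi_i]$. Expand the other factors of $\Omega$ in the region $|x_1|\gg\dots\gg|x_k|$. Let $\Psi_{\vec\nu}(D)\in\D_V$ be the coefficient of $(x_1\cdots x_k)^{-1}$ in $\int d\psi\,D\,\Omega$. This map has degree $-2e$. The identities \eqref{eq:parts} are formal, so $\Psi_{\vec\nu}$ satisfies both sets of constraints in Theorem \ref{thm:family}.

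For $D\in\mathcal A$, the constant term of $\Psi_{\vec\nu}(D)$ is $\pm N^{gk}$ times the coefficient of $\prod_ix_i^{\nu_i+\chi(E)+g-1}$ in the homogeneous series $D\prod_{i\neq i'}(x_i-x_{i'})^{1-g}$. Every monomial of the right degree arises from some $\vec\nu$. So these linear forms have no common kernel on $\mathcal A$, and they span its dual.
\end{proof}

Finally we evaluate all the integrals. Let $A(z)$ and $H(z)$ be polynomials whose coefficients are even indeterminates. Let $B_1(z),\dots,B_{2g}(z)$ be polynomials whose coefficients are odd indeterminates, written to the left of $\psi$ as in \eqref{eq:split}. The equation
\begin{equation}\label{eq:bethe}
x^N=q\exp H(x)
\end{equation}
has $N$ solutions which are power series in the coefficients of $H$, starting with the $N$-th roots of $q$.

\begin{theorem}\label{thm:formula}
Put $\kappa(z)=N/z-H'(z)$. The integral
\[
\int_{[\quot_{r,d}(E)]^\vir}\exp\Bigl(p(A)+\sum_\alpha\beta^\alpha(B_\alpha)+\phi(H)\Bigr)
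\]
equals $(-1)^{(k-1)\du}$ times the coefficient of $q^{\du}$ in
\[
\sum_{\{x_1,\dots,x_k\}}\ \prod_{i\neq i'}(x_i-x_{i'})^{1-g}\prod_{i=1}^k\Biggl(\frac{\exp A(x_i)}{x_i^{\chi(E)}\,\kappa(x_i)}\prod_{\alpha=1}^g\bigl(\kappa(x_i)-B_\alpha(x_i)B_{\alpha+g}(x_i)\bigr)\Biggr).
\]
The sum is over the $k$-element sets of solutions of \eqref{eq:bethe}.
\end{theorem}

\begin{proof}
Use Lemma \ref{lem:localization} for any $\vec\delta$, and set $\xi=0$. Put $W(z)=\prod_j(z-y_j)^{\delta_j}$, $t=P\exp(-H)$ and $\tilde\kappa=t'/t$. The odd integrals are
\[
\int d\psi\,\exp\Bigl(\tilde\kappa\,\theta+\sum_\alpha B_\alpha\psi^\alpha\Bigr)=\prod_{\alpha\leqslant g}(\tilde\kappa-B_\alpha B_{\alpha+g}).
\]
So, up to the sign $(-1)^{(k-1)\du}$, a term of \eqref{eq:loc} is the residue of $\mathcal G\prod_it(x_i)^{-d_i-1}\,dt(x_i)$, where
\[
\mathcal G=\prod_{i\neq i'}(x_i-x_{i'})^{1-g}\prod_i\Bigl(WP^{g-1}\tilde\kappa^{-1}\exp(A)\prod_{\alpha\leqslant g}(\tilde\kappa-B_\alpha B_{\alpha+g})\Bigr)(x_i).
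\]
The function $t(x_i)$ is a local coordinate at $y_i$, and $P\tilde\kappa$ is a unit there. Hence $\mathcal G$ is $\prod_it(x_i)^{\delta_i}$ times a power series in these coordinates, and the residue is the coefficient of $\prod_it(x_i)^{d_i}$. The sum over $\vec n$ and $I$ is therefore the coefficient of $q^{\du}$ in the expansion at $q=0$ of
\[
Z(y,q)=\sum\mathcal G(x_1,\dots,x_k),
\]
where the sum is over $k$-element sets of solutions of $t(x)=q$.

It remains to set $y=0$. Fix a monomial in the indeterminates. Its coefficient in $Z$ is symmetric in the roots of $P-q$. So it is a rational function of $y$ and $q$, regular where $q$ and the discriminant of $P-q$ are nonzero. Up to signs, its Laurent coefficients at $q=0$ are the equivariant integrals of one descendent, as $\du$ varies. They are polynomials in $y$, and they vanish for $\du\gg0$ for degree reasons. So this rational function lies in $\C[y][q^{\pm1}]$, and we may set $y=0$ before extracting the coefficient of $q^{\du}$. The discriminant of $z^N-q$ is nonzero, so we may do this term by term. Then $\tilde\kappa=\kappa$ and $WP^{g-1}=z^{-\chi(E)}$.
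\end{proof}

By \cite[Theorem 3.5]{Ras26}, Joyce's invariant $[\quot_{r,d}(E)]_{\mathrm{inv}}$ is represented by the pushforward of the virtual class to the stack of $E^\vee$-pairs. The cohomology of that stack is generated by the descendents of the universal sheaf and by the Chern character of the framing space \cite[Section 4]{Ras26}. The framing space is trivial on the Quot scheme. So Theorem \ref{thm:formula} gives the pairing of this representative with every cohomology class, and thus computes the invariant for all $0<r<N$. For $k=1$ and $H=0$ it recovers the numbers $N^{g-s}$ of \cite[Theorem 6.7]{Ras26}.

\begin{thebibliography}{BLM24}

\bibitem[AB83]{AB83} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983), 523--615.

\bibitem[Ber94]{Ber94} A. Bertram, \emph{Towards a Schubert calculus for maps from a Riemann surface to a Grassmannian}, Internat. J. Math. 5 (1994), 811--825.

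\bibitem[BF97]{BF97} K. Behrend and B. Fantechi, \emph{The intrinsic normal cone}, Invent. Math. 128 (1997), 45--88.

\bibitem[BLM24]{BLM24} A. Bojko, W. Lim and M. Moreira, \emph{Virasoro constraints for moduli of sheaves and vertex algebras}, Invent. Math. 236 (2024), 387--476.

\bibitem[GP99]{GP99} T. Graber and R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999), 487--518.

\bibitem[HS10]{HS10} J. Heinloth and A. H. W. Schmitt, \emph{The cohomology rings of moduli stacks of principal bundles over curves}, Doc. Math. 15 (2010), 423--488.

\bibitem[JL26]{JL26} S. Jindal and W. Lim, \emph{Cohomological Hall algebras and Quot schemes of curves}, arXiv:2609.08323.

\bibitem[LM24]{LM24} W. Lim and M. Moreira, \emph{Virasoro constraints and representations for quiver moduli spaces}, arXiv:2403.13982.

\bibitem[LNS00]{LNS00} A. Losev, N. Nekrasov and S. Shatashvili, \emph{Freckled instantons in two and four dimensions}, Classical Quantum Gravity 17 (2000), 1181--1187.

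\bibitem[LO26]{LO26} W. Lim and D. Oprea, \emph{On the cohomology of the Quot schemes of zero-dimensional quotients on curves}, arXiv:2612.17045.

\bibitem[Mac62]{Mac62} I. G. Macdonald, \emph{Symmetric products of an algebraic curve}, Topology 1 (1962), 319--343.

\bibitem[MM90]{MM90} A. Mironov and A. Morozov, \emph{On the origin of Virasoro constraints in matrix models: Lagrangian approach}, Phys. Lett. B 252 (1990), 47--52.

\bibitem[MO07]{MO07} A. Marian and D. Oprea, \emph{Virtual intersections on the Quot scheme and Vafa--Intriligator formulas}, Duke Math. J. 136 (2007), 81--113.

\bibitem[Mor25]{Mor25} M. Moreira, \emph{On the intersection theory of moduli spaces of parabolic bundles}, arXiv:2503.08898.

\bibitem[OP06]{OP06} A. Okounkov and R. Pandharipande, \emph{Virasoro constraints for target curves}, Invent. Math. 163 (2006), 47--108.

\bibitem[OSX25]{OSX25} R. Ontani, S. Sinha and W. Xu, \emph{Intersection theory of Hyperquot schemes on curves}, arXiv:2512.00578.

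\bibitem[Ras26]{Ras26} P. Rasul, \emph{Joyce's invariant and Virasoro constraints for Quot schemes on curves}, arXiv:2608.04795.

\bibitem[SZ24]{SZ24} S. Sinha and M. Zhang, \emph{Quantum $K$-invariants via Quot schemes II}, arXiv:2410.23486.

\bibitem[TW09]{TW09} C. Teleman and C. T. Woodward, \emph{The index formula for the moduli of $G$-bundles on a curve}, Ann. of Math. 170 (2009), 495--527.

\end{thebibliography}

\end{document}
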